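# Short proofs of Bonfert's theorems on derived projective covers and Koszul duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short, self-contained proofs of the two main theorems of Bonfert's paper [Bon]. The characterisation of silting t-structures by derived projective covers follows from one splitting argument, with no Krull–Schmidt assumption on the ambient category. Koszul duality between silting and simple-minded collections follows from the composition pairing and the exactness of direct limits. We use no double-dual theorem, homotopy limit, weight structure or bar construction.

## 1. Introduction

### 1.1 The two theorems

All categories are linear over a field $k$. Let $\mathcal D$ be a triangulated category with a t-structure $t=(\mathcal D^{\le0},\mathcal D^{\ge0})$ and heart $\mathcal H$. We write $\bar X=H^0_t(X)$ and $\bar f=H^0_t(f)$. The definitions are those of [Bon].

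- An object $P$ is *derived projective* if $P\in\mathcal D^{\le 0}$ and $\operatorname{Hom}(P,\mathcal D^{\le-1})=0$. Equivalently, $\operatorname{Hom}(P,-)$ vanishes on $\mathcal D^{\le-1}$ and on $\mathcal D^{\ge1}$.
- A *derived projective cover* of $X$ is a map $\pi\colon P\to X$ with $P$ derived projective and $\bar\pi$ a projective cover in $\mathcal H$.
- $\mathcal D$ has *enough derived projectives* if $\mathcal H$ has enough projectives and each of them is isomorphic to $\bar P$ for a derived projective $P$.
- A *silting collection* is a set $\mathcal S$ of pairwise non-isomorphic indecomposables such that $\operatorname{add}\mathcal S$ is Krull–Schmidt and $(\mathcal S^{\perp_{>0}},\mathcal S^{\perp_{<0}})$ is a t-structure. Such a t-structure is called *silting*. Here $\mathcal S^{\perp_{>0}}$ consists of the $X$ with $\operatorname{Hom}(\mathcal S,X[m])=0$ for all $m>0$, and similarly for other ranges of $m$.

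**Theorem A** ([Bon, Theorem 1 = 3.16]). *Let $t$ be a non-degenerate t-structure with finite-length heart on a triangulated category $\mathcal D$. Let $\mathcal L$ and $\mathcal P$ be sets of representatives of the simple objects of $\mathcal H$ and of the indecomposable derived projectives. The following are equivalent.*

- **(I)** *$t$ is silting.*
- **(II)** *There is a bijection $\phi\colon\mathcal P\to\mathcal L$ such that, as left $\operatorname{End}(L)$-modules,*
$$\operatorname{Hom}(P,L[m])\cong\begin{cases}\operatorname{End}(L)&\text{if } L=\phi(P),\ m=0,\\ 0&\text{otherwise.}\end{cases}$$
- **(III)** *Every $L\in\mathcal L$ has a derived projective cover.*
- **(IV)** *$\mathcal D$ has enough derived projectives.*

*In that case $\mathcal P$ is, up to isomorphism, both the unique silting collection defining $t$ and the set of derived projective covers of the simple objects.*

Next we recall the dg Koszul dual [Kel, §10.2]. Let $A$ be a dg algebra with closed orthogonal idempotents $e_1,\dots,e_r$ of degree $0$ and sum $1$. An *augmenting module* at $e_i$ is a right dg module $S_i$ with $H^*(S_i)=H^0(S_ie_i)\cong k$. The *Koszul dual* of $A$ is $\operatorname{REnd}_A(\bigoplus S_i)$, the dg endomorphism algebra of a K-projective resolution.

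For the two algebras below, the $S_i$ are unique up to quasi-isomorphism. This is part of the set-up in [Bon, Example 4.4], and the appendix gives a direct proof.

**Theorem B** ([Bon, Theorem 2 = 4.6]). *Let $\mathcal T=H^0(\mathcal A)$ be a compactly generated triangulated category with dg enhancement $\mathcal A$. Let $\mathcal P$ be a silting collection of compact objects whose sum $P$ has finite-dimensional endomorphism algebra. Suppose that each simple object of the associated heart has endomorphism algebra $k$, and let $L$ be the sum of representatives of these simple objects. Put $E=\mathcal A(P,P)$ and $B=\mathcal A(L,L)$.*

1. *$B$ is the Koszul dual of $E$.*
2. *If every $H^n(E)$ is finite-dimensional, then $E$ is the Koszul dual of $B$.*

### 1.2 Earlier proofs

The only earlier proof of Theorem A that I know is Bonfert's. A related criterion for adjacent weight structures is [CSPP, Theorem 2.4]. Bonfert proves the cycle I ⇒ II ⇒ III ⇒ IV ⇒ I using [Bon, Lemmas 2.9, 3.2, 3.3, 3.14, 3.15 and Corollary 3.6]. The supporting theory of derived projectives is developed there for Krull–Schmidt $\mathcal D$.

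Theorem B(1) is formal, and [Bon] deduces it from Keller's Morita theorem. The substance is B(2), for which [Bon] quotes Fushimi's double-dual theorem [Fus1, Theorem 4.17 in version 2]. Booth [Boo] had earlier treated the augmented local case, using bar constructions and pro-Artinian models. When the total cohomology of $E$ is finite-dimensional, a finite dévissage suffices (see [BGO, §2.3]).

The shortest earlier proof of the general double-dual statement that I know is [Fus2, Lemmas 3.1 and 3.3, Proposition 3.4]. It works over more general base rings. Over a field, it gives B(2) in the following steps.

1. Pass to $\mathbf D(E)$, whose heart is $\operatorname{Mod}H^0(E)$, and treat the truncations $\tau_{\ge -n}E$ by dévissage.
2. Show that $E\simeq\operatorname{holim}\tau_{\ge-n}E$ by a $\varprojlim^1$ argument.
3. Show that $\operatorname{RHom}_E(-,L)$ turns this tower into a homotopy colimit, and compare the two resulting homotopy limits of Hom complexes.
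4. Identify the resulting left $B$-module using the weight structure of Keller and Nicolás [KN].

A further duality then passes to the right modules in the definition above.

### 1.3 What is new

The theorems are Bonfert's. The contribution here is the simplification of their proofs.

For **Theorem A**, we compare all four conditions with a single one: every simple object receives a non-zero map from a derived projective with local endomorphism ring. Each of (I)–(IV) gives this at once, and one splitting argument (Lemma 2) gives them all back. No general theory of derived projective covers is needed, and $\mathcal D$ need not be Krull–Schmidt or even idempotent complete. The same lemma describes the simple objects in Theorem B.

For **Theorem B(2)**, we compute a predual of the double Koszul dual. With $M=\mathcal A(P,L)$ and $(-)^*$ the graded $k$-dual, we show that composition induces a quasi-isomorphism
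$$M^*\otimes^{\mathbf L}_BM\longrightarrow E^*.$$
Tensor products commute with direct limits, so one ordinary direct limit of complexes replaces steps 2 and 3. Dualising gives the theorem directly for right modules, by an explicit map of dg algebras. The argument takes place in $\mathcal T$ and needs neither the Morita reduction nor the weight structure. It also proves B(2) for finite silting collections without assuming coproducts or compactness.

Several ingredients are known. Lemma 1 is in [AHLSV, Proposition 2.5] and [Bon, Lemmas 3.2, 3.3], and we reprove it. The splitting argument is the classical one for projective covers (cf. [Kra]). The proof of B(1) is Keller's dévissage [Kel, §4]. Approximation by truncations also underlies [Boo] and [Fus2].

### 1.4 Standard facts used

- The elementary properties of t-structures [BBD, §1.3]. In particular, if $t$ is non-degenerate, then $X\in\mathcal D^{\le0}$ if and only if $H^n_tX=0$ for all $n>0$, and dually.
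- Fitting's lemma: an indecomposable object of finite length has a local endomorphism ring.
- Dg modules have semifree resolutions, which are K-projective. Restriction along a quasi-isomorphism of dg algebras is a derived equivalence [Kel, §§3.1, 6.1].
- For B(1) only: suppose $P$ is compact and $\operatorname{Hom}(P,X[n])=0$ for all $n$ forces $X=0$. Then a triangulated subcategory that contains $P$ and is closed under coproducts is the whole category [SS, Lemma 2.2.1].

## 2. Two lemmas

In this section $t$ is any t-structure. Call an object *local* if its endomorphism ring is local.

**Lemma 1.** *Let $P$ be derived projective. Then*
$$\operatorname{Hom}(P,X)\cong\operatorname{Hom}(P,\bar X)\cong\operatorname{Hom}(\bar P,\bar X)$$
*for all $X$, the composite being $f\mapsto\bar f$. Moreover, $\bar P$ is projective in $\mathcal H$.*

*Proof.* The functor $\operatorname{Hom}(P,-)$ vanishes on $\mathcal D^{\ge1}$ and $\mathcal D^{\le-1}$, so it inverts both maps in $X\leftarrow\tau_{\le0}X\to\bar X$. The second isomorphism is the adjunction for $\tau_{\ge0}$. Short exact sequences in $\mathcal H$ extend to triangles and $\operatorname{Hom}(P,\mathcal H[\pm1])=0$, so $\operatorname{Hom}(\bar P,-)=\operatorname{Hom}(P,-)$ is exact on $\mathcal H$. ∎

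**Lemma 2.** *Let $\pi\colon P\to L$ be a non-zero map from a local derived projective to a simple object of $\mathcal H$.*

- **(a)** *$\pi$ is a derived projective cover.*
- **(b)** *For every simple $L'$, composition with $\pi$ is a bijection $\operatorname{Hom}(L,L')\to\operatorname{Hom}(P,L')$.*
- **(c)** *$\bar P$ is a direct summand of every projective $R\in\mathcal H$ with $\operatorname{Hom}(R,L)\ne0$.*

*Proof.* By Lemma 1, $\bar P$ is local and projective, and $\bar\pi\neq0$. We claim that *every $f\colon Y\to\bar P$ in $\mathcal H$ with $\bar\pi f\ne0$ is a split epimorphism.* Indeed, $\bar\pi f$ is onto, so $\bar\pi=\bar\pi fg$ for some $g\colon \bar P\to Y$. Then $1-fg$ is not a unit, so $fg$ is a unit.

Applied to inclusions, the claim shows that every proper subobject of $\bar P$ lies in $\ker\bar\pi$. This gives (a). It also gives (b), because the kernel of a non-zero map $\bar P\to L'$ is a maximal subobject and so equals $\ker\bar\pi$. For (c), lift a non-zero map $R\to L$ along $\bar\pi$ and apply the claim. ∎

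If $t$ is defined by a silting collection $\mathcal S$, then $\mathcal D^{\le-1}=\mathcal S^{\perp_{\ge0}}$ and $\mathcal D^{\ge1}=\mathcal S^{\perp_{\le0}}$. Since $\operatorname{add}\mathcal S$ is Krull–Schmidt and $\mathcal H\cap\mathcal D^{\le-1}=0$, we obtain:

> **(S)** The members of $\mathcal S$ are local derived projectives, and every non-zero object of $\mathcal H$ receives a non-zero map from one of them.

## 3. Proof of Theorem A

We show that each of (I)–(IV) is equivalent to:

> **(★)** Every $L\in\mathcal L$ receives a non-zero map from a local derived projective $P_L$.

**Each condition implies (★).** For (I), this is (S). In the other cases, by Lemma 1 and Fitting's lemma, it suffices to find a derived projective $P$ such that $\bar P$ is indecomposable and maps onto $L$.

- Under (II), take $P=\phi^{-1}(L)$. Each non-zero summand of $\bar P$ has a simple quotient, necessarily $L$. As $\operatorname{Hom}(\bar P,L)$ has dimension one over $\operatorname{End}(L)$, the object $\bar P$ is indecomposable.
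- Under (III), take a derived projective cover. In any decomposition of $\bar P$, some summand maps onto $L$ and is therefore all of $\bar P$.
- Under (IV), $L$ is a quotient of a projective, hence of an indecomposable projective, and this has the form $\bar P$.

**(★) implies each condition.** A non-zero projective of $\mathcal H$ has a simple quotient $L$, so $\bar P_L$ splits off by Lemma 2(c). By induction on length, every projective of $\mathcal H$ is a finite sum of objects $\bar P_L$. By Lemma 1, the functor $P\mapsto\bar P$ is fully faithful on derived projectives. Hence
$$\text{every derived projective is a finite sum of objects }P_L.\tag{1}$$
The $P_L$ are indecomposable, and they are pairwise non-isomorphic by Lemma 2(b). So we may take $\mathcal P=\{P_L\mid L\in\mathcal L\}$.

Now (III) is Lemma 2(a). Condition (II) is Lemma 2(b) for $m=0$, and holds by derived projectivity for $m\neq0$.

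For (IV), we have just lifted every projective of $\mathcal H$. There are enough projectives because the quotients of projectives include the simple objects and are closed under extensions.

For (I), note that every non-zero object of $\mathcal H$ has a simple subobject, and so receives a non-zero map from some $P_L$. By Lemma 1,
$$H^n_tX=0\iff\operatorname{Hom}(\mathcal P,X[n])=0 .$$
Non-degeneracy gives $t=(\mathcal P^{\perp_{>0}},\mathcal P^{\perp_{<0}})$, and $\operatorname{add}\mathcal P$ is Krull–Schmidt by (1).

Finally, consider any silting collection defining $t$, or any family of derived projective covers of all the simple objects. By the first half of the proof, it consists of local derived projectives and contains a valid choice of the $P_L$. By (1), it equals $\mathcal P$ up to isomorphism. ∎

## 4. Proof of Theorem B

### 4.1 The bimodule

As $\operatorname{End}(P)$ is finite-dimensional, $\mathcal P=\{P_1,\dots,P_r\}$ is finite. By (S) and Lemma 1, $\operatorname{Hom}(P,-)$ is exact on $\mathcal H$ and kills no non-zero object. So the length of $Y\in\mathcal H$ is at most $\dim\operatorname{Hom}(P,Y)$. In particular, by Lemma 1,
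$$\operatorname{length}H^n_t(P)\le\dim\operatorname{Hom}(P,P[n])=\dim H^n(E).\tag{2}$$

Taking $n=0$, we see that each $\bar P_i$ has a simple quotient $L_i$. If $L_i\cong L_j$, then $\bar P_i\cong\bar P_j$ by Lemma 2(c), so $i=j$. Every simple object is isomorphic to some $L_i$, by (S) and Lemma 2(b). Thus $L=\bigoplus L_i$, and Lemma 2(b) gives
$$\operatorname{Hom}(P_i,L_j[m])\cong\begin{cases}k&\text{if } i=j,\ m=0,\\0&\text{otherwise.}\end{cases}\tag{3}$$

We may adjoin formal finite direct sums to $\mathcal A$, so that the decompositions of $P$ and $L$ give strict idempotents in $E$ and $B$. Put $M=\mathcal A(P,L)$. This is a dg $B$–$E$-bimodule. Its dual $M^*$ is a dg $E$–$B$-bimodule, with
$$(\varphi b)(m)=\varphi(bm),\qquad (e\varphi)(m)=(-1)^{|e|(|\varphi|+|m|)}\varphi(me).$$
By (3), $M=\bigoplus_j\mathcal A(P,L_j)$ is the sum of the augmenting modules of $E$. Likewise $M^*=\bigoplus_i\mathcal A(P_i,L)^*$ is the sum of those of $B$. So we must show
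$$B\simeq\operatorname{REnd}_E(M)\qquad\text{and}\qquad E\simeq\operatorname{REnd}_B(M^*).$$

For any dg $A$–$A'$-bimodule $N$, choose a semifree bimodule resolution $\varepsilon\colon Q\to N$. Since $k$ is a field, $Q$ is K-projective over $A'$. Write $\hom$ for Hom complexes. The left action is a map of dg algebras
$$A\to\hom_{A'}(Q,Q)=\operatorname{REnd}_{A'}(N).$$
It is a quasi-isomorphism exactly when its composite with $\varepsilon$,
$$\alpha\colon A\to\hom_{A'}(Q,N),\qquad \alpha(a)(q)=a\,\varepsilon(q),$$
is one. It remains to check this for $N=M$ and $N=M^*$. The action maps respect the idempotents, so the conclusions also hold for the corresponding dg categories with $r$ objects.

### 4.2 Part (1)

The exact functor $F=\mathcal A(P,-)\colon\mathcal T\to\mathbf D(E)$ preserves coproducts because $P$ is compact. Consider the objects $X$ for which
$$F\colon\operatorname{Hom}_{\mathcal T}(X,L[n])\to\operatorname{Hom}_{\mathbf D(E)}(FX,M[n])$$
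is bijective for all $n$. They form a triangulated subcategory closed under coproducts. It contains $P$, since $FP=E$.

An object $X$ with $\operatorname{Hom}(P,X[n])=0$ for all $n$ lies in $\mathcal T^{\le0}\cap\mathcal T^{\ge1}=0$. So this subcategory is all of $\mathcal T$. For $X=L$, the displayed map is $H^n(\alpha)$. ∎

### 4.3 Part (2)

Let $\varepsilon\colon Q\to M^*$ be the bimodule resolution. Composition in $\mathcal A$ defines a chain map, dg natural in $X$,
$$\mu_X\colon Q\otimes_B\mathcal A(X,L)\longrightarrow\mathcal A(P,X)^*,\qquad \mu_X(q\otimes f)(g)=\varepsilon(q)(fg).$$

**Claim.** *$\mu_P\colon Q\otimes_BM\to E^*$ is a quasi-isomorphism.*

Put $C(X)=\operatorname{cone}(\mu_X)$. This is a contravariant dg functor, so $H^*C$ sends triangles of $\mathcal T$ to long exact sequences. Since $\mu_L=\varepsilon$, the functor $H^*C$ vanishes on $L$. Hence it vanishes on all shifts of finite-length objects of $\mathcal H$.

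Let $X_n=\tau_{\le-n}P$, and represent the canonical maps
$$P=X_0\leftarrow X_1\leftarrow X_2\leftarrow\cdots$$
by closed degree-zero morphisms of $\mathcal A$. Their cones are the objects $H_t^{-n}(P)[n]$, and each $H_t^{-n}(P)$ has finite length by (2). So all maps in $C(X_0)\to C(X_1)\to\cdots$ are quasi-isomorphisms.

Direct limits of complexes commute with cohomology, cones and tensor products. Therefore
$$C(P)\simeq\varinjlim C(X_n)=\operatorname{cone}(Q\otimes_BU\to V),$$
where
$$U=\varinjlim\mathcal A(X_n,L),\qquad V=\varinjlim\mathcal A(P,X_n)^*.$$
For $n>j$, the condition $X_n\in\mathcal T^{\le-n}$ gives
$$H^j\mathcal A(X_n,L)=\operatorname{Hom}(X_n,L[j])=0,\qquad H^j\big(\mathcal A(P,X_n)^*\big)=\operatorname{Hom}(P,X_n[-j])^*=0 .$$
So $U$ and $V$ are acyclic. Then $Q\otimes_BU$ is acyclic too, because its dual is $\hom_B(Q,U^*)$ and $Q$ is K-projective. Hence $C(P)$ is acyclic, which proves the claim.

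Now dualise:
$$E\xrightarrow{\ \mathrm{ev}\ }E^{**}\xrightarrow{\ \mu_P^*\ }(Q\otimes_BM)^*=\hom_B(Q,M^*).$$
The first map is a quasi-isomorphism because every $H^n(E)$ is finite-dimensional. The second is one by the claim. The composite sends $e$ to the functional
$$q\otimes m\longmapsto(-1)^{|e|(|q|+|m|)}\varepsilon(q)(me)=(e\,\varepsilon(q))(m),$$
so it is $\alpha$. Thus $E\to\operatorname{REnd}_B(M^*)$ is a quasi-isomorphism of dg algebras. ∎

## Appendix: the Koszul duals are well defined

We check that an augmenting module $S$ at the $i$-th idempotent is unique up to isomorphism in the derived category. For $B$ this is due to Keller and Nicolás [KN]. In our setting a standard truncation argument suffices. In both cases we may restrict to a quasi-isomorphic dg subalgebra.

**The algebra $E$.** Since $H^{>0}(E)=0$, we restrict to $\tau_{\le0}E$. The quasi-isomorphisms $S\leftarrow\tau_{\le0}S\to H^0(S)$ identify $S$ with a simple quotient of $e_iH^0(E)$. This quotient is unique because $\operatorname{End}(P_i)$ is local.

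**The algebra $B$.** Let $K\cong k^r$ be the span of the idempotents. Then $H^{<0}(B)=0$ and $H^0(B)=K$. Choose a $K$-bimodule complement $W$ of $dB^0$ in $B^1$, and a $K$-module complement $W'$ of $dS^{-1}$ in $S^0$. Put
$$B'=K\oplus W\oplus B^{\ge2},\qquad S'=W'\oplus S^{\ge1}.$$
Then $B'\subseteq B$ is a dg subalgebra, $S'\subseteq S$ is a dg $B'$-submodule, and both inclusions are quasi-isomorphisms.

Choose a $K$-linear retraction of $W'$ onto $H^0(S')=W'\cap\ker d$, and extend it by zero on $S^{\ge 1}$. This is a $B'$-linear quasi-isomorphism $S'\to H^0(S')$, where $B'$ acts on the target through $B'\to K$. The target is the $i$-th simple $K$-module, so it does not depend on $S$. ∎

## References

- **[AHLSV]** L. Angeleri Hügel, R. Laking, J. Šťovíček, J. Vitória, *Mutation and torsion pairs*, arXiv:2201.02147v1.
- **[BBD]** A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).
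- **[Bon]** L. Bonfert, *Derived projective covers and Koszul duality of simple-minded and silting collections*, arXiv:2309.00554.
- **[Boo]** M. Booth, *The derived deformation theory of a point*, arXiv:2009.01590.
- **[BGO]** M. Booth, I. Goodbody, S. Opper, *Reflexive dg categories in algebra and topology*, arXiv:2506.11213.
- **[CSPP]** R. Coelho Simões, D. Pauksztello, D. Ploog, *Functorially finite hearts, simple-minded systems in negative cluster categories, and noncrossing partitions*, Compositio Math. 158 (2022).
- **[Fus1]** R. Fushimi, *Contravariant Koszul duality between non-positive and positive dg algebras*, arXiv:2409.08842.
- **[Fus2]** R. Fushimi, *Silting theory and derived base change*, arXiv:2603.18790.
- **[Kel]** B. Keller, *Deriving DG categories*, Ann. Sci. Éc. Norm. Supér. (4) 27 (1994).
- **[KN]** B. Keller, P. Nicolás, *Weight structures and simple dg modules for positive dg algebras*, Int. Math. Res. Not. 2013, no. 5.
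- **[Kra]** H. Krause, *Krull–Schmidt categories and projective covers*, Expo. Math. 33 (2015).
- **[SS]** S. Schwede, B. Shipley, *Stable model categories are categories of modules*, Topology 42 (2003).
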